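\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IN}{\mathbb N}
\newcommand{\ma}[1]{{\cal #1}}
\newcommand{\pda}{\textsc{pda}}
\newcommand{\pdas}{\textsc{pda}s}
\newcommand{\oca}{\textsc{oca}}
\newcommand{\eq}{{\sf Eq}}
\newcommand{\Lsq}{{\sf L_{sq}}}
\newcommand{\TURN}{{\sf TURN}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\NTIME}{{\sf NTIME}}
\newcommand{\sep}{{\diamond}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{An Exact Turn Hierarchy for Pushdown Automata and One-Counter Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count the turns of a pushdown automaton by charging each input for its cheapest accepting computation.
We prove that every nondecreasing function $f(n)=o(n)$ satisfying a mild constructibility condition is attained exactly.
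There is a binary language that a one-counter automaton accepts in $f(n)$ turns, and for which every pushdown automaton needs $f(n)$ turns at all but finitely many lengths~$n$.
Hence a single additional turn increases the computational power throughout the sublinear range, and the number of turns required can be unbounded while staying below any given nondecreasing unbounded recursive function.
Neither sublinearity nor constructibility can be dropped.
We also characterize the turn complexities of context-free languages up to a polynomial change of the argument, and we determine the exponents $\alpha\in(0,1)$ for which $n^\alpha$ is the order of a turn complexity.
\end{abstract}

\section{Introduction}

A pushdown automaton makes a \emph{turn} when its store stops growing and starts shrinking.
Ginsburg and Spanier~\cite{GS66} studied the automata whose accepting computations make a bounded number of turns, and showed that they accept the \emph{ultralinear} languages.
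At the other extreme, a linear number of turns suffices for every context-free language.
This paper is about what lies in between.

The answer depends on which computations are counted.
If all accepting computations are counted, an unbounded number of turns is never $o(n)$~\cite{Pig26b}.
We use the \emph{weak} measure, which counts, for each accepted string, only the computation with the fewest turns.
For bounded languages the same gap occurs under this measure~\cite{Pig26b}.
For general languages it does not, as Pighizzini showed in~\cite{Pig26a}, the work closest to ours.
For each $k\geq1$ he gave a language that a one-counter automaton accepts in $\max(1,\lg^{(k)}n)$ turns, where $\lg^{(k)}$ is the $k$-fold logarithm, and for which every pushdown automaton needs $\lg^{(k)}n-2$ turns for infinitely many~$n$.
He obtained matching bounds for $\lg^*n$, again with the lower bound holding infinitely often.
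He also gave a language $\Lsq$ that is accepted in $O(\sqrt n)$ turns but not in $o(\sqrt[3]{n})$ turns.
Hierarchies for nonconstant numbers of reversals had been studied earlier for a different model, multicounter machines~\cite{Cha81,DG82,Hro86}.

We replace these particular bounds by the whole sublinear range.
Our main result, Theorem~\ref{th:main}, is the following.

\begin{quote}
\emph{Let $f(n)=o(n)$ be nondecreasing and verifiable. There is a binary language, accepted by a one-counter automaton in $f(n)$ turns, such that every pushdown automaton for it needs $f(n)$ turns on some string of length $n$, for all but finitely many~$n$.}
\end{quote}

\noindent
Verifiability is a constructibility condition (Definition~\ref{def:ver}). It holds, for instance, whenever $f(n)$ can be computed in time polynomial in $\lg n$.
The two bounds agree exactly, with no multiplicative or additive loss, even when $f$ has the order of $n/\lg^*n$.

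As in~\cite{Pig26a}, our strings contain a control part and some blocks that should have the form $a^pb^p$. A string with a faulty control part is accepted cheaply, and otherwise each block costs one turn.
Following Hartmanis~\cite{Har67}, the control part includes a computation of a Turing machine.
The difficulty lies in the lower bound.
A pushdown automaton may assume that the control part is correct, and may then use it as a measuring rod to check blocks without turning.
In~\cite{Pig26a} this is prevented by making every block longer than the whole control part, which is impossible when the blocks are many.
We instead enclose the control part between two long runs that have to be matched with each other.
This lets us exchange control parts between computations on inputs of different lengths, and then blocks exceeding a constant length already force a turn each.

Section~\ref{sec:prel} contains the definitions and two pumping lemmas.
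In Section~\ref{sec:sq} we use one of them to close the gap for $\Lsq$.
The main theorem is proved in Section~\ref{sec:main}.
In Section~\ref{sec:hie} we deduce that $f(n)+1$ turns are more powerful than $f(n)$ turns, and that there is no gap above the constants. We also show that sublinearity and constructibility are both needed.
Section~\ref{sec:char} characterizes the functions that occur as turn complexities, and Section~\ref{sec:conclu} says what remains open.

\section{Preliminaries}
\label{sec:prel}

We follow~\cite{HU79} for standard notions.
We write $|x|$ for the length of a string $x$, $|x|_a$ for the number of occurrences of $a$ in $x$, and $\lg$ for the logarithm in base~$2$.
Let $\eq=\{a^pb^p\mid p>0\}$.

Pushdown automata (\pdas) are one-way and nondeterministic, may have $\varepsilon$-moves, and accept by empty store.
A one-counter automaton (\oca) is a \pda\ with just one pushdown symbol besides a bottom marker.
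A \emph{turn} consists of a move that increases the height of the store, then zero or more moves that preserve it, then a move that decreases it.

A \pda\ $\ma M$ \emph{accepts in $f(n)$ turns} if each string $w$ of its language has an accepting computation with at most $f(|w|)$ turns.
The class of languages accepted in this way is $\TURN(f)$.
An accepted string \emph{needs} $k$ turns if all its accepting computations have at least $k$ turns.
Let $T_{\ma M}(n)$ be the largest $k$ such that some accepted string of length at most $n$ needs $k$ turns, or $0$ if there is no such string.
Any finite set of accepted strings can be made to cost no turns, by adding a branch that recognizes them in the finite control.

\begin{definition}
Let $f:\IN\to\IN$ be nondecreasing.
A language $L$ has \emph{turn complexity $f$} if $L\in\TURN(f)$ and every \pda\ $\ma M$ for $L$ satisfies $T_{\ma M}(n)\geq f(n)$ for all but finitely many~$n$.
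For a real function $g$, the language has turn complexity \emph{of order $g$} if $T_{\ma M}=O(g)$ for some \pda\ $\ma M$ for $L$, and $T_{\ma M}=\Omega(g)$ for all of them.
\end{definition}

For $g:\IN\to\IN$, put $G(g)=\{1^n01^k\mid k\leq g(n)\}$.

\begin{lemma}
\label{lem:np}
The value $T_{\ma M}(n)$ is computable from $\ma M$ and $n$.
Moreover, there is a constant $\kappa$ such that $G(T_{\ma M})\in\NTIME(n^\kappa)$ for every \pda\ $\ma M$.
\end{lemma}
\begin{proof}
For $k\geq1$, let $\ma M_k$ simulate $\ma M$, count the turns in its finite control, and stop at the $k$th one. Its size is $O(k)$.
Then $k\leq T_{\ma M}(n)$ if and only if some string of length at most $n$ is accepted by $\ma M$ but not by $\ma M_k$.
Such a string can be guessed. Both tests take deterministic polynomial time, with a degree independent of $\ma M$, by conversion to grammars and parsing.
\end{proof}

For lower bounds we use machines in a \emph{normal form}.
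Each move reads a letter or $\varepsilon$, and either \emph{pushes} one symbol, \emph{pops} one specified symbol, or is \emph{neutral}. Pushes and neutral moves do not inspect the store.
An accepting computation leads from the initial state to a unique final state, with the store empty at both ends.
The conversion is essentially that of~\cite[Lemma~2]{Pig26a}.

\begin{lemma}
\label{lem:nf}
Every \pda\ has an equivalent machine in normal form on which each accepted string needs the same number of turns.
\end{lemma}
\begin{proof}
Keep the top symbol in the finite control, and the remaining symbols on the store.
A move that increases the height by $j$ becomes $j$ consecutive pushes, and a move that preserves the height becomes neutral.
A decreasing move becomes a pop that brings the new top symbol into the control.
The exception is the last move, which becomes a neutral move to a new final state without outgoing moves.
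The original last move starts at height $1$, so it cannot end a turn.
Thus corresponding accepting computations have equally many turns.
\end{proof}

A \emph{segment} is a sequence of consecutive moves.
A segment containing a push and a later pop contains a turn.
A segment is \emph{balanced} if it ends at its starting height and never goes below it.
Its \emph{type} is the pair formed by its first and last states.
In an accepting computation, a balanced segment can be replaced by any balanced sequence of moves of the same type. The result is an accepting computation on the correspondingly modified input.

A \emph{pump} is a factorization $\sigma=\alpha\sigma'\beta$ of a segment, where $\sigma$ and $\sigma'$ are balanced and have the same type.
We call $\alpha$ and $\beta$ its \emph{sides}.
\emph{Applying} the pump means replacing $\sigma$ by $\alpha\alpha\sigma'\beta\beta$, which again gives an accepting computation.
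We shall use the following observation.
\begin{quote}
$(*)$\quad If $\sigma$ contains no turn, then $\alpha$ can be repeated on its own.
\end{quote}
Indeed, in that case all moves of $\sigma$ are neutral, and $\alpha$ starts and ends in the same state.

The next lemma is a version for computations of Ogden's lemma~\cite{Ogd68} with excluded positions, in the spirit of~\cite{BM82,DK99}.
We need the linear dependence on the number of excluded positions.

\begin{lemma}
\label{lem:ogden}
For each machine in normal form there is an integer $C>0$ with the following property.
Suppose that, in an accepted string, $e\geq1$ positions are \emph{excluded} and more than $Ce$ other positions are \emph{distinguished}.
Then every accepting computation on that string has a pump whose sides together read at least one distinguished position and no excluded position.
\end{lemma}
\begin{proof}
Let $\theta$ be the number of types, and let $C=4\theta\, 3^\theta$.
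Call a move distinguished or excluded if it reads such a position.

A balanced segment with at least two moves is either the concatenation of two nonempty balanced segments, or consists of a push, a possibly empty balanced segment, and a pop.
Decomposing the computation recursively gives a tree whose leaves are the moves. Its internal nodes are balanced segments, each with at most three children.
Two internal nodes of the same type, one below the other, form a pump.
Call a node \emph{clean} if it contains no excluded move, and \emph{dirty} otherwise.
Suppose that no pump has the required property.

A clean node contains at most $3^\theta$ distinguished moves.
Otherwise, descend from it to a leaf, always choosing a child with the most distinguished moves.
Their number is divided by at most $3$ in each step and ends at $1$, so it strictly decreases on leaving more than $\theta$ of the nodes.
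Two of these nodes have the same type, and they form a pump as required.

Call a dirty node \emph{active} if it has a clean child containing a distinguished move.
Group the dirty nodes according to the set of excluded moves they contain.
These sets are nonempty, and any two are nested or disjoint, so there are at most $2e-1$ groups.
The nodes of a group lie on one branch.
Two active nodes of the same group and the same type would form a pump as required.
Hence there are at most $(2e-1)\theta$ active nodes.

The root is dirty, so each distinguished move lies in a clean child of an active node.
A dirty node has at most two clean children.
There are therefore at most $(2e-1)\theta\cdot2\cdot3^\theta<Ce$ distinguished moves, a contradiction.
\end{proof}

The second pumping lemma adapts the case analysis of~\cite[Lemma~3]{Pig26a}.
Call a string \emph{uneven} if it has a factor $\#a^ib^j\#$ with $i\neq j$.

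\begin{lemma}
\label{lem:block}
Consider an accepting computation of a machine in normal form with $q$ states, and a factor $\#a^pb^p\#$ of its input, with $p>q^2$.
If the segment strictly between the moves reading these two symbols $\#$ contains no turn, then applying a suitable pump yields an accepting computation on an uneven string.
\end{lemma}
\begin{proof}
Split that segment into $\gamma_a\gamma_b$ just after the move reading the last~$a$.
As there is no turn, either $\gamma_a$ contains no push or $\gamma_b$ contains no pop.

Suppose that $\gamma_b$ contains no pop.
For $1\leq i\leq p$, let $\sigma_i$ be the longest balanced segment starting just before the move that reads the $i$th $b$.
It continues until the height is about to fall below its starting value, or until the computation ends.
So $\sigma_i$ includes the rest of $\gamma_b$, and $\sigma_j$ is contained in $\sigma_i$ for $i<j$.
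Since $p>q^2$, there are $i<j$ such that $\sigma_i$ and $\sigma_j$ have the same type.
They form a pump whose left side reads $b^{j-i}$ and whose right side lies after $\gamma_b$.
After the pump is applied, the first letter read after the lengthened run of $b$'s is still $\#$.
The new input thus contains $\#a^pb^{p+j-i}\#$.

The other case follows by reversing time. This exchanges pushes with pops and the initial with the final state, and it preserves the normal form.
\end{proof}

\section{A Square Root Number of Turns}
\label{sec:sq}

The language $\Lsq$ of~\cite{Pig26a} consists of the strings $x_1z_1\cdots x_mz_m$, with $m\geq1$, $x_i\in0^+$ and $z_i\in\{a,b\}^+$, such that $|x_i|\neq i$ for some $i$ or $z_i\in\eq$ for all~$i$.
An \oca\ accepts it in $O(\sqrt n)$ turns~\cite[Section~4]{Pig26a}.
We show that this is the right order.

\begin{theorem}
\label{th:sq}
The turn complexity of $\Lsq$ is of order $\sqrt n$.
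\end{theorem}
\begin{proof}
Let $\ma M$ be a machine in normal form for $\Lsq$, with constant $C$ from Lemma~\ref{lem:ogden}.
Given $m\geq 1$, let $p=5Cm$ and consider an accepting computation on
\[
0^1a^pb^p\,0^2a^pb^p\cdots0^ma^pb^p .
\]
Associate with each block $a^pb^p$ the maximal segment that reads the block and no~$0$. These segments are disjoint.
Suppose that at least $m/2$ of them contain no turn.

Distinguish the $b$'s of those blocks, and exclude all $0$'s and the last $a$ of every block.
At most $2m^2$ positions are excluded and at least $5Cm^2/2$ are distinguished, so Lemma~\ref{lem:ogden} gives a pump $\sigma=\alpha\sigma'\beta$.
Each side reads a factor of a single run of $a$'s or $b$'s.
Applying the pump leaves the runs of $0$'s unchanged, so all blocks must remain in $\eq$.
Hence $\alpha$ reads $a^j$ and $\beta$ reads $b^j$, for some $j>0$, within one of the blocks without turns.
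By $(*)$ we can repeat $\alpha$ alone, and $\ma M$ accepts a string outside $\Lsq$, a contradiction.

So for every $m$ a string of length $O(m^2)$ needs more than $m/2$ turns. Since $T_{\ma M}$ is nondecreasing, $T_{\ma M}(n)=\Omega(\sqrt n)$.
\end{proof}

\section{Any Prescribed Number of Turns}
\label{sec:main}

\begin{definition}
\label{def:ver}
A function $f:\IN\to\IN$ is \emph{verifiable} if there is a nondeterministic single-tape Turing machine that, given $n$ and $k$ in binary, can accept only if $k\leq f(n)$, and that for $k=f(n)$ has an accepting computation of $o(\sqrt n)$ steps.
\end{definition}

Examples are $\lg^*n$, $\lfloor\lg^{(k)}n\rfloor$, and $\lfloor n^\alpha\rfloor$ for rational $\alpha>0$.
Until Theorem~\ref{th:main}, we fix a nondecreasing, \emph{unbounded}, verifiable function $f(n)=o(n)$.

\medskip

We first describe the control part of our strings.
It records six positive integers $h,s,t,k,m,r$, together with a proof that
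\begin{equation}
\label{eq:adm}
s\leq f(m)\qquad\text{and}\qquad k\leq f\bigl(s+t+4h+r(2m+1)\bigr).
\end{equation}
Let $\ma V$ be a nondeterministic single-tape machine that receives the six numbers in binary, least significant bits first. It computes $s+t+4h+r(2m+1)$, runs the verifier of $f$ on the two inequalities, and accepts if both runs accept.
Thus $\ma V$ accepts only tuples satisfying~(\ref{eq:adm}).

We write a computation of $\ma V$ as a list of configurations of equal length.
In each configuration but the last, the scanned cell is marked with the transition to be executed next.
Whether one configuration follows from another can then be checked position by position, by comparing one cell with three cells of the preceding configuration.
The list is encoded over $\{0,1\}$ by a fixed-length code.
A computation of $\tau$ steps on an input of length $\ell$ has an encoding of length $O((\tau+\ell)^2)$.

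To link unary and binary notation, define
\[
e(1)=10,\qquad e(x)=1^x0\,e(\lfloor x/2\rfloor)\quad\text{for }x\geq2 .
\]
By induction, $|e(x)|\leq3x$.
The first run of $1$'s in $e(x)$ has length $x$, and the parities of the lengths of all its runs of $1$'s spell the binary expansion of~$x$.
A \emph{certificate} for $(h,s,t,k,m,r)$ is a string
\[
X=\langle\,e(h)\,\sep\,e(s)\,\sep\,e(t)\,\sep\,e(k)\,\sep\,e(m)\,\sep\,e(r)\,\sep\,H\,\sep^j\,\rangle
\]
such that $j\geq0$, $|X|=4h$, and $H$ encodes an accepting computation of $\ma V$ on that tuple.
Here $\langle$, $\rangle$ and $\sep$ are letters.

\begin{lemma}
\label{lem:cert}
The strings of $\langle\{0,1,\sep\}^*\rangle$ that are not certificates are accepted by an \oca\ in one turn.
\end{lemma}
\begin{proof}
The finite control detects errors of form. These include a numerical field outside $(1^+0)^*10$, and an $H$ that does not encode a list of configurations beginning with an initial one and ending with an accepting one.
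Any other string that is not a certificate has one of the following defects:
\begin{enumerate}
\item two consecutive runs of $1$'s in a numerical field have lengths $x$ and $y\neq\lfloor x/2\rfloor$;
\item $|X|\neq4h$, where $h$ is the length of the first run of $1$'s;
\item the input in the first configuration differs from the string of parities and separators determined by the six fields;
\item two consecutive configurations have different lengths, or fail the local check at some position.
\end{enumerate}
The automaton guesses the defect and loads its counter once: with $\lfloor x/2\rfloor$, with $3h$, or with a length or the index of a guessed position.
It then counts down to the place where the comparison is made, holding the symbols to be compared in its finite control. Finally it empties the counter.
\end{proof}

We now define a language over the eleven letters $a,b,c,d,\#,\$,0,1,\sep,\langle,\rangle$.
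All its strings have the form $Z\,c^P X\,Y$, where
\[
Z\in\#(\{a,b\}^*\#)^*,\qquad P\geq0,\qquad X\in\langle\{0,1,\sep\}^*\rangle,\qquad Y\in(d^*\$)^* .
\]
The maximal factors of $Y$ in $d^*\$$ are its \emph{rows}.
A string of this form belongs to $L_f$ if $X$ is not a certificate, or if $X$ is a certificate for $(h,s,t,k,m,r)$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $|Z|_\#>k$;
\item[(b)] $s<|Z|<s+t$;
\item[(c)] $|Z|>s$, and $Y$ has fewer than $r$ rows or has a row with fewer than $m$ letters $d$;
\item[(d)] $Z\in\#(\eq\,\#)^*$ and $P=|Y|_d$.
\end{enumerate}
Only (d) is expensive to check.
When (a), (b) and (c) all fail, either $Z$ is very short or the whole string is long, and in both cases we can afford~(d).
The exemption of short $Z$ in (b) and (c) is essential for the lower bound: it makes a certificate with large $s$ and $k$ compatible with every short $Z$, whatever $Y$ is.

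\begin{theorem}
\label{th:up}
The language $L_f$ is accepted by an \oca\ in $f(n)$ turns.
\end{theorem}
\begin{proof}
The automaton checks the form of the input in its finite control and guesses a reason for membership.
If the guess is that $X$ is not a certificate, it uses Lemma~\ref{lem:cert}.
In the other branches it may treat $X$ as a certificate, since otherwise the input belongs to $L_f$ anyway.

For (a), it counts the symbols $\#$ and counts down on the first run of $e(k)$.
For (b), it counts $|Z|$, counts down on the first run of $e(s)$, checks that the counter is still positive, and continues down on the first run of $e(t)$.
Each of these takes one turn.
For (c), it checks $|Z|>s$ in the same way and empties the counter. It then loads $m$ or $r$ from $X$, and compares this value with a guessed row or with the number of rows. This takes two turns.
For (d), it makes one turn for each of the $|Z|_\#-1$ blocks, and at most one to compare $P$ with $|Y|_d$.

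Let $w\in L_f$ have length $n$.
The finitely many strings with $f(n)<2$ are accepted without turns in a separate branch.
So it remains to show that $|Z|_\#\leq f(n)$ when $X$ is a certificate and only (d) holds.

If $|Z|\leq s$, then $|Z|_\#\leq s\leq f(m)\leq f(n)$, because $1^m$ is a factor of~$w$.
If $|Z|>s$, the failure of (b) and (c) gives $|Z|\geq s+t$, $|Y|\geq r(m+1)$ and $P=|Y|_d\geq rm$.
Hence $n\geq s+t+4h+r(2m+1)$.
The failure of (a), together with~(\ref{eq:adm}), now gives $|Z|_\#\leq k\leq f(n)$.
\end{proof}

For the lower bound we need, at every large length, a string for which this estimate is an equality.

\begin{lemma}
\label{lem:wit}
For each sufficiently large $n$ there is a string
\[
w_n=\#(a^pb^p\#)^{k-1}\;c^{mr}\;X_n\;(d^m\$)^r
\]
of length $n$, where $X_n$ is a certificate for a tuple $(h,s,t,k,m,r)$ with $k=f(n)$ and $s=f(\lfloor\sqrt n\rfloor)$, such that:
\begin{itemize}
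\item $w_n$ satisfies {\rm(d)} and none of {\rm(a)}, {\rm(b)}, {\rm(c)};
\item as $n\to\infty$, we have $p\to\infty$ and $mr=n/2-o(n)$, and only $o(n)$ letters of $w_n$ differ from $c$ and~$d$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k=f(n)$, $m=\lfloor\sqrt n\rfloor$, $s=f(m)$ and $p=\lfloor\sqrt{n/k}\rfloor$.
All four tend to infinity.
The string $Z=\#(a^pb^p\#)^{k-1}$ has length $O(\sqrt{nk})=o(n)$.
Put $t=|Z|-s$, which is positive because $s\leq k<|Z|$.

Consider any positive integers $h,r$ with
\begin{equation}
\label{eq:len}
s+t+4h+r(2m+1)=n .
\end{equation}
Then $r\leq m+1$.
The arithmetic performed by $\ma V$ takes time polynomial in $\lg n$, and its two calls to the verifier are on $(m,f(m))$ and $(n,f(n))$.
So $\ma V$ accepts the tuple in $o(\sqrt n)$ steps, and we can take $|H|\leq\lambda(n)$ for an integer bound $\lambda(n)=o(n)$ that does not depend on $h$ and~$r$.
Put
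\[
h_0=3(s+t+k+2m+1)+\lambda(n)+8=o(n).
\]
Without the padding $\sep^j$, the certificate would have length at most $3h+h_0$.
If $h\geq h_0$, it can therefore be padded to length exactly~$4h$.

Choose the largest $r$ such that $n-s-t-r(2m+1)$ is a multiple of $4$ and is at least $4h_0$, and define $h$ by~(\ref{eq:len}).
Since $2m+1$ is odd, such an $r$ exists and $h_0\leq h<h_0+2m+1$.
Thus $h=o(n)$ and $r(2m+1)=n-o(n)$. In particular, $r$ is positive for large $n$, and $mr=n/2-o(n)$.

By~(\ref{eq:len}) we have $|w_n|=n$, and the number of letters other than $c,d$ is $|Z|+4h+r=o(n)$.
Finally, $|Z|_\#=k$, $|Z|=s+t$, and there are $r$ rows with $m$ letters $d$ each. So only (d) holds.
\end{proof}

\begin{theorem}
\label{th:low}
For every \pda\ accepting $L_f$ and all but finitely many $n$, the string $w_n$ needs $f(n)$ turns.
\end{theorem}
\begin{proof}
Let $\ma M$ be a machine in normal form for $L_f$, with $q$ states.
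Let $n$ be large, and let $\gamma$ be any accepting computation on~$w_n$.

\smallskip
\emph{Step 1: the certificate is read inside a balanced segment that contains a turn.}
Distinguish the letters $c$ of $w_n$, and exclude all letters other than $c$ and~$d$.
By Lemma~\ref{lem:wit}, Lemma~\ref{lem:ogden} applies when $n$ is large, and it gives a pump $\sigma=\alpha\sigma'\beta$.
Each side reads a factor of $c^{mr}$ or of a single run $d^m$, and at least one $c$ is read.

Applying the pump changes neither $Z$, nor $X_n$, nor the number of rows, and it shortens no row.
So (a), (b) and (c) remain false, and the new string must satisfy~(d).
This forces $\alpha$ to read $c^j$ and $\beta$ to read $d^j$, for some $j>0$.
Consequently $\sigma$ reads a string in
\[
R_n=c^*X_n\{d,\$\}^* ,
\]
and it starts after the move reading the last~$\#$.
Moreover, $\sigma$ contains a turn.
Otherwise, by $(*)$, we could repeat $\alpha$ alone, and $\ma M$ would accept a string satisfying none of (a)--(d).

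\smallskip
\emph{Step 2: the certificate can be forgotten.}
Call a type \emph{recurrent} if, for infinitely many $\nu$, some balanced sequence of moves of that type reads a string in $R_\nu$.
There are finitely many types, and each nonrecurrent one serves for only finitely many $\nu$.
So, if $n$ exceeds a bound depending only on $\ma M$, the type of $\sigma$ is recurrent.

Let $\star$ be a new letter.
Obtain $\ma M^\star$ from $\ma M$ by adding, for each recurrent type $(q_1,q_2)$, a neutral move from $q_1$ to $q_2$ that reads~$\star$.
We claim that \emph{$\ma M^\star$ accepts no uneven string containing~$\star$}.

Suppose that it accepts such a string $u$.
Replace each move reading $\star$ by a balanced sequence of moves of $\ma M$ of the same type that reads a string in some $R_\nu$, with $\nu$ so large that $f(\lfloor\sqrt\nu\rfloor)\geq|u|$.
This gives an accepting computation of $\ma M$, so its input $Z'c^{P'}X'Y'$ belongs to $L_f$.
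A string of $L_f$ has exactly one pair of brackets.
Hence only one replacement was made, and $X'=X_\nu$.

The parameters $s',k'$ of $X_\nu$ satisfy $k'\geq s'\geq|u|$.
The inserted string contains none of the letters $a,b,\#$, so all letters of $Z'$ come from $u$, and $|Z'|\leq|u|$.
Therefore (a), (b) and (c) are false.
The factor of $u$ that makes it uneven survives in $Z'$, so (d) is false too.
This contradiction proves the claim.

\smallskip
\emph{Step 3: every block costs a turn.}
Replace $\sigma$ in $\gamma$ by a single move reading~$\star$.
The result is an accepting computation of $\ma M^\star$ that coincides with $\gamma$ up to the move reading the last~$\#$.
The machine $\ma M^\star$ has $q$ states, and $p>q^2$ for large~$n$.

If some block $a^pb^p$ had no turn strictly between the moves reading its two delimiters, Lemma~\ref{lem:block} would give an uneven string accepted by $\ma M^\star$.
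Applying a pump deletes no letters, so this string would still contain $\star$, contrary to the claim.
Thus $\gamma$ has a turn in each of $k-1$ disjoint segments preceding $\sigma$, and one more in $\sigma$.
Altogether it has at least $k=f(n)$ turns.
\end{proof}

It remains to include bounded functions and to reduce the alphabet.

\begin{theorem}
\label{th:main}
Let $f(n)=o(n)$ be nondecreasing and verifiable.
There is a language $L\subseteq\{0,1\}^*$ such that:
\begin{itemize}
\item some \oca\ accepts $L$ in $f(n)$ turns;
\item for every \pda\ accepting $L$ and all but finitely many $n$, some string of $L$ of length exactly $n$ needs $f(n)$ turns.
\end{itemize}
In particular, $L$ has turn complexity $f$.
\end{theorem}
\begin{proof}
We first use the eleven-letter alphabet.
If $f$ is unbounded, $L_f$ has both properties by Theorems~\ref{th:up} and~\ref{th:low}.
If $f$ is eventually equal to a constant $k$, let $L_f=\#(\eq\,\#)^kc^*$.
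An \oca\ accepts this language in $k$ turns, and hence in $f(n)$ turns after finitely many strings are treated separately.
By Lemma~\ref{lem:block}, for any given \pda\ and a large enough $p$, all strings in $\#(a^pb^p\#)^kc^*$ need $k$ turns.

Now let $\varphi$ encode the eleven letters by distinct strings of four bits.
For $0\leq j\leq3$, the function $f_j(n)=f(4n+j)$ is nondecreasing, verifiable and $o(n)$.
Put
\[
L=\bigcup_{j=0}^3\varphi(L_{f_j})\,0^j .
\]
An \oca\ guesses $j$, decodes the input in its finite control, and simulates the \oca\ for $L_{f_j}$.
It accepts $\varphi(w)0^j\in L$ within $f(4|w|+j)$ turns, as required.

Conversely, lengths modulo $4$ separate the four parts of $L$.
So a \pda\ $\ma M$ for $L$ yields a \pda\ for $L_{f_j}$, which on input $w$ simulates $\ma M$ move by move on $\varphi(w)0^j$, using a finite buffer.
The simulation preserves turns.
The lower bound for $L_{f_j}$ therefore gives the lower bound for $L$ at all large lengths congruent to $j$ modulo~$4$.
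\end{proof}

\section{A Tight Hierarchy}
\label{sec:hie}

The first consequence is immediate from Theorem~\ref{th:main}.

\begin{corollary}
\label{cor:hie}
Let $f(n)=o(n)$ be nondecreasing and verifiable.
Some \oca\ accepts in $f(n)$ turns a language that lies outside $\TURN(g)$ for every function $g$ such that $g(n)<f(n)$ for infinitely many~$n$.
Applied to $f+1$, this gives
\[
\TURN(f)\subsetneq\TURN(f+1).
\]
\end{corollary}

The hierarchy continues below $\lg^*n$, and even below the inverse Ackermann function.

\begin{corollary}
\label{cor:slow}
For every nondecreasing unbounded recursive function $g$, some \oca\ accepts in $g(n)$ turns a language that no \pda\ accepts in a bounded number of turns.
\end{corollary}
\begin{proof}
Fix a Turing machine that prints $g(0),g(1),\ldots$ in unary.
Let $f(n)$ be the last value completely printed within $\lfloor\lg(n+1)\rfloor$ steps, or $0$ if there is none.
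Then $f$ is nondecreasing and unbounded, $f(n)\leq\min(g(n),\lg(n+1))$, and $f$ is computable in time polynomial in $\lg n$.
Apply Theorem~\ref{th:main}.
\end{proof}

One cannot go lower, since by Lemma~\ref{lem:np} every unbounded $T_{\ma M}$ is itself a nondecreasing unbounded recursive function.
At the upper end, the hypothesis $f(n)=o(n)$ is forced by a linear speed-up of the usual kind.

\begin{theorem}
\label{th:lin}
For each integer $j\geq1$, every context-free language is accepted in $\lceil n/j\rceil$ turns.
Hence, if a language has turn complexity $f$, then $f(n)=o(n)$.
\end{theorem}
\begin{proof}
Treating the empty string separately, take a \pda\ without $\varepsilon$-moves, obtained from a grammar in Greibach normal form~\cite{HU79}.
Simulate it above a new bottom marker, in rounds of $j$ input letters, of which the last may be shorter.
A round pops the top $j$ symbols into the finite control, or all symbols above the marker if there are fewer.
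It simulates the moves on these letters inside the control, and then puts the resulting string back in a single move.
Each round has at most one increasing move, and distinct turns begin with distinct increasing moves.
\end{proof}

Nor can verifiability be weakened to recursiveness.
The argument is that of the classical gap theorem~\cite{Bor72}.

\begin{theorem}
\label{th:gap}
Let $\rho$ be an increasing recursive function with $\rho(x)>x$ for all $x$.
There is a nondecreasing unbounded recursive function $f(n)=o(n)$ such that $\TURN(f)=\TURN(\rho\circ f)$.
\end{theorem}
\begin{proof}
Enumerate the \pdas\ effectively as $\ma M_1,\ma M_2,\ldots$, and write $\rho^{(i)}$ for the $i$th iterate of $\rho$.
Let $b_0=0$, $b_{i+1}=\rho^{(i+1)}(b_i)$ and $n_i=i\,b_{i+1}$.

The $i+1$ intervals $(x,\rho(x)]$, for $x=b_i,\rho(b_i),\ldots,\rho^{(i)}(b_i)$, are disjoint.
So one of them contains none of the $i$ numbers $T_{\ma M_j}(n_{i+1}-1)$, $1\leq j\leq i$.
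Let $k_i$ be the left end of the first such interval, and put $f(n)=k_i$ for $n_i\leq n<n_{i+1}$.
By Lemma~\ref{lem:np}, $f$ is recursive.
Since $b_i\leq k_i<b_{i+1}$, it is nondecreasing and unbounded, and $f(n)\leq n/i$ on the $i$th range when $i\geq1$.

Suppose that $\ma M_j$ accepts in $\rho(f(n))$ turns.
For $i\geq j$ we have $T_{\ma M_j}(n_{i+1}-1)\leq\rho(k_i)$, and therefore $T_{\ma M_j}(n_{i+1}-1)\leq k_i$.
So $f(n)$ turns suffice for $\ma M_j$ when $n\geq n_j$, and the shorter strings can be treated separately.
\end{proof}

\section{The Possible Turn Complexities}
\label{sec:char}

Lemma~\ref{lem:np} gives a necessary condition for a function to be a turn complexity.
Up to a polynomial change of the argument, it is also sufficient.

\begin{theorem}
\label{th:char}
For a nondecreasing function $g:\IN\to\IN$, the following are equivalent:
\begin{enumerate}
\item $g$ is polynomially bounded and $G(g)\in\NP$;
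\item for some integer $c\geq1$, the function $g(\lfloor n^{1/c}\rfloor)$ is the turn complexity of a context-free language;
\item for all sufficiently large integers $c$, the function $g(\lfloor n^{1/c}\rfloor)$ is the turn complexity of a binary language, and is attained by an \oca.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume 1, and let $f(n)=g(\lfloor n^{1/c}\rfloor)$.
To verify $k\leq f(n)$, compute $\lfloor n^{1/c}\rfloor$, write it and $k$ in unary, and run the machine for $G(g)$.
For $k=f(n)$ this takes $O(n^{D/c})$ steps on a single tape, for a constant $D\geq1$ independent of~$c$.
So, for large $c$, the function $f$ is verifiable and $o(n)$, and Theorem~\ref{th:main} gives~3.
Clearly 3 implies~2.

Under 2, some \pda\ $\ma M$ satisfies $g(n)=T_{\ma M}(n^c)$ for all but finitely many~$n$.
Then Lemma~\ref{lem:np} and Theorem~\ref{th:lin} give~1.
\end{proof}

The change of argument cannot be omitted.
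By \v Z\'ak's hierarchy theorem~\cite{Zak83}, for each fixed exponent $D$ there is a unary language in $\NP\setminus\NTIME(n^D)$.
Take such a language $A$ for $D=2\kappa$, with $\kappa$ as in Lemma~\ref{lem:np}.
With $j=\lfloor\sqrt n\rfloor$, let $g(n)=2j+1$ if $1^j\in A$, and $g(n)=2j$ otherwise.
This function is nondecreasing and $o(n)$, and $G(g)\in\NP$.
If it were a turn complexity, then for some $\ma M$ and all large $j$, membership of $1^j$ in $A$ would be equivalent to $2j+1\leq T_{\ma M}(j^2)$. This would put $A$ in $\NTIME(n^{2\kappa})$.

For orders of growth, the change of argument does disappear in two natural cases.
The first covers the powers of $\lg n$ and the usual slower functions.

\begin{corollary}
\label{cor:polylog}
Let $g\geq1$ be nondecreasing, with $g(n^2)=O(g(n))$.
Some context-free language has turn complexity of order $g$ if and only if $g=\Theta(g')$ for a nondecreasing $g':\IN\to\IN$ with $G(g')\in\NP$.
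\end{corollary}
\begin{proof}
For necessity, take $g'=T_{\ma M}$, where $\ma M$ attains the order $g$.
For sufficiency, the hypothesis on $g$ implies that $g'$ is polynomially bounded and that $g'(\lfloor n^{1/c}\rfloor)=\Theta(g(n))$ for every fixed $c$.
Apply Theorem~\ref{th:char}.
\end{proof}

The second case is that of the powers of $n$.
The statement is modelled on the results of Sapir, Birget and Rips on exponents of Dehn functions~\cite{SBR02}.

\begin{corollary}
\label{cor:exp}
Let $0<\alpha<1$.
Some context-free language has turn complexity of order $n^\alpha$ if and only if there is a nondeterministic Turing machine with the following behaviour.
On input $j$ it runs in time $2^{O(2^j)}$, each computation either fails or outputs a dyadic rational in $[0,\alpha]$, and some computation outputs a number that is at least $\alpha-2^{-j}$.
\end{corollary}
\begin{proof}
Suppose that $2^{-e}n^\alpha\leq T_{\ma M}(n)\leq2^en^\alpha$ for all $n\geq n_0$, where $e\geq 1$ is an integer.
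Fix an integer $D$ with $2^D\geq2e+1$ and $2^{2^D}\geq n_0$.
On input $j$, put $n=2^{2^{j+D}}$, guess an integer $i$ with $0\leq i\leq e+\lg n$, and verify $2^i\leq T_{\ma M}(n)$ by Lemma~\ref{lem:np}.
If this succeeds, output $\max(0,i-e)/\lg n$.
Every output is at most $\alpha$.
The best one is at least $\alpha-(2e+1)/\lg n\geq\alpha-2^{-j}$.

Conversely, let $\alpha_j$ be the largest output on input $j$.
For a small rational $\delta>0$, and with $\ell=\lfloor\lg n\rfloor$, put
\[
f(n)=\max\bigl\{\,2^{\lfloor\alpha_j\ell\rfloor}\bigm| j\geq 0,\ 2^j\leq\delta\ell\,\bigr\},
\]
and let $f(n)=0$ if $n=0$ or there is no such $j$.
The function $f$ is nondecreasing and at most $n^\alpha$.
The largest allowed $j$ satisfies $\alpha_j\ell\geq\alpha\ell-2/\delta$, so $f(n)=\Theta(n^\alpha)$.
To verify $k\leq f(n)$ for $k>0$, guess $j$, run the machine, and compare $k$ with the resulting power of~$2$.
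This takes $n^{O(\delta)}$ steps, which is $o(\sqrt n)$ when $\delta$ is small enough.
Apply Theorem~\ref{th:main}.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclu}

Under the weak measure, every nondecreasing verifiable sublinear function is exactly the turn complexity of a one-counter language.
The restriction to sublinear functions is necessary, and two input letters are the fewest possible, since unary context-free languages are regular.

We have not obtained a condition that is necessary and sufficient for every individual function without a change of argument.
Verification in $o(\sqrt n)$ nondeterministic steps is sufficient. Verification in nondeterministic time polynomial in $n$, of a fixed degree, is necessary, and polynomial time of arbitrary degree is not sufficient.
Where the boundary lies between these bounds remains open.

The strings $w_n$ make our automata use a counter of linear size.
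The proof thus says nothing about the question, raised in~\cite{Pig26a}, of bounding the number of turns and the height of the store at the same time.

\end{document}
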